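\documentclass[11pt,twoside]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathcal{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\m{\mathfrak{m}}
\newcommand\g{\mathfrak{g}}
\newcommand\Z{\mathbb{Z}}
\newcommand\rH{\mathrm{H}}
\newcommand\Ho{\mathrm{Ho}}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\HHom{\underline{\mathrm{Hom}}}
\newcommand\Map{\mathrm{Map}}
\newcommand\Fun{\mathrm{Fun}}
\newcommand\mc{\mathrm{MC}}
\newcommand\mmc{\underline{\mathrm{MC}}}
\newcommand\CE{\mathrm{CE}}
\newcommand\Lie{\mathrm{Lie}}
\newcommand\Sym{\mathrm{Sym}}
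\newcommand\Sp{\mathrm{Sp}}
\newcommand\Spc{\mathsf{Spc}}
\newcommand\DGLA{\mathsf{DGLA}}
\newcommand\Def{\mathsf{Def}}
\newcommand\op{\mathrm{op}}
\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\eps{\epsilon}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{A short route from derived deformation functors\\ to Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pridham and Lurie that, over a field of
characteristic $0$, derived deformation functors are equivalent to differential graded
Lie algebras. The Lie algebra of a functor is the homotopy colimit of the cobar
constructions of its Artinian points. The proof uses one explicit filtration, together
with the fact that this colimit is sifted. We also recover Pridham's comparisons with
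functors on simplicial rings, with left-exact functors, and with $L_\infty$-algebras.
\end{abstract}

\tableofcontents

\section*{Introduction}

Over a field $k$ of characteristic $0$, a derived deformation problem can be described
either by a differential graded Lie algebra (DGLA), or by a space-valued functor on
Artinian dg algebras satisfying Schlessinger-type conditions. Hinich's simplicial nerve
\cite{Hin2} passes from the first description to the second. Pridham proved that it is an
equivalence of homotopy categories, and that the same category is obtained from functors
on simplicial rings, from left-exact functors, and from SHLAs
(\cite{Pri1}, Corollary 4.57, with Theorems 2.30 and 4.14 and Propositions 4.42 and 4.58).
The purpose of this paper is to give a simpler proof of these equivalences, with no
boundedness or finiteness hypotheses on the DGLAs or the functors.

The argument of \cite{Pri1}, summarised in \cite{Pri2}, constructs several model
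categories of pro-Artinian algebras, joins them to DGLAs by four Quillen equivalences,
and applies Heller's representability theorem. The variant in \cite{GLST} is shorter, but
starts from functors already defined on all $\Z$-graded pro-Artinian algebras.
Lurie's proof \cite{DAGX}, extended to other operads in \cite{CCN}, establishes a
biduality theorem for a Koszul duality functor, and then resolves an arbitrary deformation
functor by a smooth hypercovering with pro-representable terms. Le~Grignou and
Roca~i~Lucio \cite{LR} instead combine the cellular presentation theorem of \cite{LG}
with model categories of $\C_\infty$-coalgebras and of absolute Lie algebras.

Our observation is that a deformation functor $F$ does not have to be resolved. Like any
functor, it is the colimit of the representable functors mapping to it, and this colimit
is sifted because $F$ preserves finite products. Tangent spectra, if defined by
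stabilisation, commute with sifted colimits, and so does passage from a DGLA to its
underlying complex. This reduces the theorem to a statement about a single Artinian
algebra, which follows from the homology of free Lie algebras.

Section \ref{functors} introduces deformation functors and their tangent spectra. Its
elementary lemmas on small extensions go back to \cite{Man} and \cite{Pri1}, and are
proved again here.

Section \ref{lie} concerns DGLAs. The main step is Proposition \ref{yoneda}, which shows
that the nerve of the cobar construction of $A$ is the universal homotopy-invariant
functor under $\Hom(A,-)$. The idea of proving such a statement one simplicial level at a
time, by filtered colimits, appears in a footnote to \cite{Pri2}, Remark 1.3, where it is
applied to frames in a model category of pro-Artinian algebras. We replace that model
category with a weight filtration, of the kind used for bar and cobar constructions in
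\cite{Qui} and \cite{Hin2}.

Section \ref{rep} proves that Hinich's nerve is an equivalence, already on the level of
$\infty$-categories (Theorem \ref{main}). The strategy of testing the unit of an adjunction
on tangent spectra, using sifted colimits of DGLAs, is Lurie's. That product-preserving
functors are sifted colimits of representables is standard (\cite{HTT}, \S5.5.8).
Presentations of this kind are used for formal moduli problems in \cite{GR}, and a
different colimit-preserving tangent complex is studied in \cite{Hen}.

Section \ref{other} treats the remaining categories in Pridham's statement, ending with
Corollary \ref{all}. It is not needed for Theorem \ref{main}. We do not consider the parts of
\cite{Pri1} dealing with positive characteristic or with coefficient rings other than $k$.

\section{Deformation functors}\label{functors}

Throughout, $k$ is a field of characteristic $0$. By the K\"unneth formula and exactness
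of coinvariants for finite groups, the functors $\Sym^j$ and the free Lie algebra functor
$\Lie$ preserve quasi-isomorphisms of complexes.

\subsection{Homotopy colimits}\label{background}

Write $\Spc$ for the $\infty$-category of spaces. Limits and colimits are homotopy limits
and colimits unless we call them strict. For a small category $\C$ and $A\in\C$, put
$h_A:=\Hom_{\C}(A,-)$, a functor with discrete values. We use the following general facts.

\begin{enumerate}
\item[(H1)] For a combinatorial model category, inverting the objectwise weak equivalences
between strict $\C$-diagrams gives the $\infty$-category of $\C$-diagrams in the underlying
$\infty$-category (\cite{HTT} 4.2.4.4, \cite{HA} 1.3.4.25). In particular, functors from
$\C$ to simplicial sets model $\Fun(\C,\Spc)$.

\item[(H2)] Colimits in $\Fun(\C,\Spc)$ are objectwise. Each $F$ is the colimit of the $h_A$
over the $\infty$-category $E_F:=(\C^{\op})_{/F}$ of pairs $(A,x\in F(A))$. For a functor
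$\cL$ from $\C^{\op}$ to a cocomplete, locally small $\infty$-category, the functor
$L\mapsto\Map(\cL(-),L)$ has left adjoint $F\mapsto\colim_{E_F}\cL A$
(\cite{HTT} \S\S5.1.5, 5.2.6).

\item[(H3)] A non-empty $\infty$-category is \emph{sifted} if its diagonal is cofinal, and it
is then weakly contractible. Any $\infty$-category with finite coproducts is sifted, its
diagonal being a right adjoint. A functor between cocomplete $\infty$-categories preserves
sifted colimits if it preserves colimits indexed by directed sets and by $\Delta^{\op}$
(\cite{HTT} \S5.3.1, 5.5.8.7, 5.5.8.17).
\end{enumerate}

\subsection{Artinian algebras}

\begin{definition}
Let $dg\C$ be the category of finite-dimensional augmented graded-commutative chain
algebras $A=k\oplus\m(A)$, in degrees $\ge0$, with $\m(A)$ nilpotent. Let $s\C$ be the
category of augmented simplicial commutative $k$-algebras with $\m(A)$ nilpotent and with
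finite-dimensional normalised complex $NA$. We write $\C$ for either category. In the
simplicial case, differentials and homology refer to normalised complexes.

A surjection $A\to B$ with kernel $I$ is a \emph{small extension} if $\m(A)I=0$, and is
\emph{acyclic} if $\rH_*(I)=0$.
\end{definition}

\begin{definition}
A \emph{deformation functor} is a functor $F\colon\C\to\Spc$ such that
\begin{enumerate}
\item[(A0)] $F(k)\simeq *$;
\item[(A1)] $F(A\by_BC)\to F(A)\by^h_{F(B)}F(C)$ is an equivalence whenever $A\to B$ is a
small extension, the map $C\to B$ being arbitrary;
\item[(A2)] $F$ sends acyclic small extensions to equivalences.
\end{enumerate}
These form a full subcategory $\Def(\C)\subset\Fun(\C,\Spc)$.
\end{definition}

The conditions are invariant under weak equivalence, so they are preserved by functorial
fibrant and cofibrant replacement. By (H1), $\Ho(\Def(\C))$ is therefore the category
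obtained from strict functors to simplicial sets satisfying (A0)--(A2) by inverting
objectwise weak equivalences. In \cite{Pri1} it is called $\Ho(\mathcal S)$ for $s\C$, and
$\Ho(\mathcal S')$ for $dg\C$.

\begin{lemma}\label{small}
A functor satisfying \textup{(A1)} satisfies it for all surjections $A\to B$. A functor
satisfying \textup{(A2)} sends all quasi-isomorphisms to equivalences.
\end{lemma}
\begin{proof}
A surjection with kernel $I$ is factorised into small extensions by the ideals $\m(A)^jI$.
Pasting cartesian squares gives the first statement.

Suppose that $I\ne0$ is acyclic, and let $n$ be least with $I_n\ne0$. Every element of
$I_n$ is a boundary, while $(\m(A)I)_n\ne I_n$ by nilpotence. Thus $I/\m(A)I$ has non-zero
differential, and so has a non-zero acyclic quotient $I/J$. Then $A/J\to A/I$ is an acyclic
small extension and $J$ is a smaller acyclic ideal. By induction, (A2) holds for all
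acyclic surjections.

Now let $A\to B$ be any quasi-isomorphism. Choose a finite-dimensional acyclic complex $D$
in degrees $\geq 0$, with a map to $\m(B)$ which is onto in positive degrees; in the
simplicial case, regard $D$ as a simplicial vector space by Dold--Kan. Then
$\m(A)\oplus D\to\m(B)$ is onto, because $\rH_0A\cong\rH_0B$. For $n\gg0$, the map $A\to B$
factors through the quasi-isomorphism
\[
A\to P:=A\ten(\Sym D/\Sym^{>n}D).
\]
This is a section of the acyclic surjection $P\to A$, and $P\to B$ is also an acyclic
surjection. Hence $A\to B$ is sent to an equivalence.
\end{proof}

\subsection{Tangent spectra}

From here until Section \ref{other}, we work with $dg\C$. Consider the square-zero algebras
$k[\eps_n]=k\oplus k\eps_n$ and $P_n=k\oplus k\eps_n\oplus k\eps_{n+1}$, where $\eps_n$ has
degree $n\geq 0$, and $d\eps_{n+1}=\eps_n$ in $P_n$. Then $P_n\to k$ is an acyclic small
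extension, and
\begin{equation}\label{square}
k[\eps_n]=P_n\by_{k[\eps_{n+1}]}k.
\end{equation}

\begin{definition}
Let $F$ satisfy (A0) and (A2). Its values are pointed by $F(k)$, and $F(P_n)$ is
contractible, so the squares \eqref{square} give maps
$F(k[\eps_n])\to\Omega F(k[\eps_{n+1}])$. The \emph{tangent spectrum} of $F$ is the spectrum
associated to this prespectrum:
\[
TF:=\colim_n\ \Sigma^{-n}\Sigma^\infty F(k[\eps_n]).
\]
\end{definition}

\begin{lemma}\label{Tcolim}
Conditions \textup{(A0)} and \textup{(A2)} are preserved by sifted colimits in
$\Fun(dg\C,\Spc)$, and $T$ commutes with these colimits.
\end{lemma}
\begin{proof}
The indexing category is weakly contractible. A colimit of contractible spaces over it is
therefore contractible, and its pointed and unpointed colimits agree. Both statements
follow, since evaluation, $\Sigma^\infty$, $\Sigma^{-n}$ and $\colim_n$ all preserve colimits.
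\end{proof}

\begin{lemma}\label{detect}
A morphism $f\colon F\to G$ in $\Def(dg\C)$ is an equivalence if $Tf$ is.
\end{lemma}
\begin{proof}
By (A1), both prespectra are $\Omega$-spectra, so $f$ is an equivalence on each
$k[\eps_n]$. We show that it is an equivalence on $A$ by induction on $\dim A$, using the
cone construction of \cite{Man}.

If $A\ne k$, the last non-zero power of $\m(A)$ contains a non-zero cycle $z$, of degree $n$
say. Let $\tilde A=A\oplus ky$, with $dy=z$ and $\m(\tilde A)y=0$. Then $\tilde A\to A/kz$
is an acyclic small extension, so $f$ is an equivalence on $\tilde A$ by induction. Killing
$\m(A)$ gives a surjection $\tilde A\to k[\eps_{n+1}]$, and
$A=\tilde A\by_{k[\eps_{n+1}]}k$. Now apply Lemma \ref{small}.
\end{proof}

\section{Differential graded Lie algebras}\label{lie}

\subsection{Sifted colimits}

DGLAs are $\Z$-graded cochain complexes. Let $\Omega_m$ be the algebra
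$k[t_1,\dots,t_m,dt_1,\dots,dt_m]$ of polynomial forms on the $m$-simplex; its cohomology
is $k$. We recall the following from \cite{Hin1}, Theorem 4.1.1 and \S4.8 (see also
\cite{Hov} \S5.4).

\begin{enumerate}
\item[(H4)] DGLAs form a combinatorial model category, whose weak equivalences are
quasi-isomorphisms and whose fibrations are surjections. Cofibrations are generated by
freely adjoining an element whose differential is a given cocycle. The simplicial set
$\Hom(K,L\ten\Omega_\bullet)$ sends cofibrations in $K$ to Kan fibrations, and for cofibrant
$K$ it is a natural model for the mapping space $\Map(K,L)$.
\end{enumerate}

Write $\DGLA$ for the resulting $\infty$-category, and $U\colon\DGLA\to\mathsf D(k)$ for the
forgetful functor to the derived $\infty$-category of complexes. The next lemma is well
known (cf.\ \cite{DAGX} \S2.1); we include a proof.

\begin{lemma}\label{Usifted}
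The functor $U$ preserves sifted colimits.
\end{lemma}
\begin{proof}
Strict directed colimits are exact and commute with $U$, so by (H3) we need only consider
a simplicial DGLA $X$. By (H1), we may take $X$ to be a cell complex for the projective
model structure. Forgetting differentials, this means that
\[
X=\Lie\Big(\bigoplus_\alpha k[\Delta^{n_\alpha}]\,x_\alpha\Big),
\]
where $\alpha$ runs over a well-ordered set, and $dx_\alpha$ involves only earlier
generators. The colimit of $X$ in $\DGLA$ is then the strict coequaliser $\pi_0X$ of
$X_1\rightrightarrows X_0$, while the colimit of $UX$ is the direct sum total complex
$\Tot NX$. We must show that $\Tot NX\to\pi_0X$ is a quasi-isomorphism.

Decompose $X$ by multidegree in the $x_\alpha$, and compare two multidegrees at the greatest
index where they differ. This is a well-ordering, and $d$ strictly lowers multidegree. By
transfinite induction, it suffices to treat one multihomogeneous component, with zero
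differential. In characteristic $0$, the free Lie algebra is a natural linear retract of
the tensor algebra. The component is thus a retract of a sum of shifts of simplicial vector
spaces $k[\Delta^{n_1}\by\dots\by\Delta^{n_r}]$. These have no higher homotopy groups, since
products of simplices are contractible.
\end{proof}

\subsection{Hinich's nerve}

By a coalgebra we mean a cocommutative coaugmented dg coalgebra $C=k\oplus\bar C$ in which
each element of $\bar C$ is killed by some iterated reduced coproduct
$\bar\Delta^{(j)}\colon\bar C\to\bar C^{\ten j}$. The Chevalley--Eilenberg coalgebra of a
DGLA $L$ is $\CE(L)=\Sym(L[1])$, with $L[1]$ primitive and with differential induced by $d$
and the bracket. The cobar construction of $C$ is $\cL C=\Lie(\bar C[-1])$, with
differential induced by $d$ and the reduced coproduct. Write $\mc(L)$ for the set of
$\omega\in L^1$ with $d\omega+\frac12[\omega,\omega]=0$. The universal properties of free
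Lie algebras and cofree coalgebras give
\begin{equation}\label{adj}
\Hom(\cL C,L)\cong\mc(\Hom_k(\bar C,L))\cong\Hom(C,\CE(L))
\end{equation}
(\cite{Qui} Appendix B, \cite{Hin2} \S2.2). On $\bar C$, the unit $C\to\CE(\cL C)$ is
\begin{equation}\label{unit}
c\mapsto c+\sum_{j\ge2}\tfrac1{j!}\bar\Delta^{(j)}(c)\ \in\ \Sym(\bar C)\subset\Sym((\cL C)[1]).
\end{equation}

The one homological calculation we quote is that of free Lie algebras.

\begin{enumerate}
\item[(H5)] For any complex $V$, the inclusion $k\oplus V[1]\to\CE(\Lie(V))$ is a
quasi-isomorphism.
\end{enumerate}

For $V$ in degree $0$, this is \cite{Wei} Corollaries 7.2.5 and 7.7.3. That case implies
the general one: the part of degree $n$ in $V$ is obtained by applying
$-\ten_{S_n}V^{\ten n}$ to the multilinear part for $V=k^n$.

\begin{definition}
For $A\in dg\C$, the dual $A^\vee$ is a coalgebra in cochain degrees $\ge0$, and we abbreviate
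$\cL(A^\vee)$ to $\cL A$. \emph{Hinich's nerve} (\cite{Hin2} Definition 8.1.1) of a DGLA $L$
is the functor on $dg\C$ given by
\[
\mmc(L)(A)_m:=\mc(L\ten\Omega_m\ten\m(A))=\Hom(\cL A,L\ten\Omega_m).
\]
\end{definition}

Given a dg ideal $I\subset\m:=\m(A)$, we can refine the chain of ideals $\m^j+I$, $\m^jI$ to
a complete flag of subcomplexes of $\m$. Dualising gives a homogeneous basis
$e_1,\dots,e_r$ of $\m^\vee$, beginning with a basis of $(\m/I)^\vee$, such that
\begin{equation}\label{basis}
de_i\in\langle e_1,\dots,e_{i-1}\rangle,\qquad
\bar\Delta e_i\in\langle e_1,\dots,e_{i-1}\rangle^{\ten2}.
\end{equation}

\begin{lemma}\label{nerve}
The functor $\mmc(L)$ preserves strict finite limits, sends surjections to Kan fibrations,
and sends quasi-isomorphisms to weak equivalences. In particular, it is a deformation
functor. Moreover $\mmc(L)(A)\simeq\Map(\cL A,L)$, naturally in $A$ and $L$.
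\end{lemma}
\begin{proof}
Preservation of limits is clear from the Maurer--Cartan equation. By \eqref{basis}, $\cL$
sends surjections to cofibrations, so in particular each $\cL A$ is cofibrant. The generators
of $\cL A$ lie in degrees $\ge1$, so its filtration by bracket length is finite in each
degree. The associated graded is the free DGLA on the complex $\m(A)^\vee[-1]$, and hence
$\cL$ preserves quasi-isomorphisms of $dg\C$. The remaining statements follow from (H4).
\end{proof}

\begin{lemma}\label{tangent}
We have $\pi_iT\mmc(L)\cong\rH^{1-i}(L)$ naturally in $L$, and the functor
$L\mapsto T\mmc(L)$ from $\DGLA$ to spectra preserves sifted colimits.
\end{lemma}
\begin{proof}
For a square-zero algebra $k\oplus V$, the DGLA $\cL(k\oplus V)$ is free on $V^\vee[-1]$. Thus
\[
\mmc(L)(k\oplus V)\simeq\Map_{\mathsf D(k)}(V^\vee[-1],UL),
\]
naturally in $V$ and $L$. The functor $V\mapsto V^\vee[-1]$ takes \eqref{square} to the square
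exhibiting $k[-n-1]$ as the suspension of $k[-n-2]$. Therefore $T\mmc(L)$ is naturally the
mapping spectrum from $k[-1]$ to $UL$, which has the stated homotopy groups. Taking mapping
spectra from $k[-1]$ is exact and preserves direct sums, so preserves all colimits. Now apply
Lemma \ref{Usifted}.
\end{proof}

\subsection{Representable functors}

The identity of $\cL A$ is a vertex of $\mmc(\cL A)(A)$, so defines a morphism
$u_A\colon h_A\to\mmc(\cL A)$.

\begin{proposition}\label{yoneda}
If $G\colon dg\C\to\Spc$ satisfies \textup{(A2)}, then for all $A\in dg\C$ the map
\[
u_A^*\colon\Map(\mmc(\cL A),G)\to\Map(h_A,G)\simeq G(A)
\]
is an equivalence.
\end{proposition}
\begin{proof}
A simplicial set is the colimit over $\Delta^{\op}$ of its sets of simplices. It therefore
suffices to prove the statement with $\mmc(\cL A)$ replaced by the set-valued functor
$\mmc(\cL A)_m$, for each $m$. Put $\g:=\cL A\ten\Omega_m$. By \eqref{adj}, this functor is
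$B\mapsto\Hom(B^\vee,\CE(\g))$, and the morphism to it from $h_A$ is induced by
\[
u\colon A^\vee\to\CE(\cL A)\subset\CE(\g).
\]

Choose a basis as in \eqref{basis}. Give $e_i$ weight $3^i$, give the generators $t_j,dt_j$
of $\Omega_m$ weight $1$, and extend additively to $\g$ and $\CE(\g)$. The bracket of $\g$,
the differential of $\Omega_m$ and the coproduct of $\CE(\g)$ all preserve weight. Since
$2\cdot3^{i-1}<3^i$, the operations $d$ and $\bar\Delta$ on $\m(A)^\vee$ strictly lower weight,
and hence so does the differential of $\cL A$.

The part $C_w\subset\CE(\g)$ of weight $\le w$ is thus a dg subcoalgebra. It is
finite-dimensional, being built from finitely many symbols of positive weight. It lies in
cochain degrees $\ge0$, because $\g$ lies in degrees $\ge1$. So $A_w:=C_w^\vee$ is an object
of $dg\C$, and
\[
\mmc(\cL A)_m=\bigcup_wh_{A_w}.
\]

By \eqref{unit}, $u(e_i)$ is $e_i$ plus terms of lower weight. Hence $u$ respects the weight
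filtrations, and its associated graded is the inclusion
\[
k\oplus V[1]\to\CE(\Lie(V))\to\CE(\Lie(V)\ten\Omega_m),
\]
where $V$ is $\m(A)^\vee[-1]$ with zero differential. The first map is a quasi-isomorphism by
(H5). So is the second, as we see by filtering by symmetric degree and using
$\rH^*(\Omega_m)=k$. Both maps are homogeneous, so they are quasi-isomorphisms in each weight.

For $w\ge3^r$, the map $u\colon A^\vee\to C_w$ is therefore a quasi-isomorphism, and
$G(A_w)\to G(A)$ is an equivalence by Lemma \ref{small}. Since an increasing union is a
homotopy colimit,
\[
\Map(\mmc(\cL A)_m,G)\simeq\lim_wG(A_w)\simeq G(A).\qedhere
\]
\end{proof}

\section{Homotopy representability}\label{rep}

\begin{lemma}\label{sifted}
For any deformation functor $F$ on $dg\C$, the $\infty$-category $E_F$ is sifted.
\end{lemma}
\begin{proof}
The space of morphisms from $(A,x)$ to $(C,z)$ is the homotopy fibre over $x$ of the map
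$\Hom(C,A)\to F(A)$ given by $f\mapsto f_*z$. Now $F(k)\simeq*$, and
$F(A\by_kB)\simeq F(A)\by F(B)$ by Lemma \ref{small}. Thus $(k,*)$ is initial, and
$(A\by_kB,(x,y))$ is a coproduct of $(A,x)$ and $(B,y)$. Apply (H3).
\end{proof}

\begin{theorem}\label{main}
Hinich's nerve is an equivalence of $\infty$-categories
\[
\mmc\colon\DGLA\to\Def(dg\C),
\]
with inverse $\Phi F:=\colim_{(A,x)\in E_F}\cL A$.
\end{theorem}
\begin{proof}
By (H2) and Lemma \ref{nerve}, the formula for $\Phi$ defines a left adjoint to
$\mmc\colon\DGLA\to\Fun(dg\C,\Spc)$, and the unit at $h_A$ is $u_A$. Let $F$ be a deformation
functor. By naturality, the unit at $F$ is the composite
\[
F\simeq\colim_{E_F}h_A\xrightarrow{\ \alpha\ }\colim_{E_F}\mmc(\cL A)
\xrightarrow{\ \beta\ }\mmc\big(\colim_{E_F}\cL A\big)=\mmc(\Phi F),
\]
where the colimits of functors are taken objectwise.

The source and target of $\alpha$ both satisfy (A2). By Proposition \ref{yoneda},
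$\Map(\alpha,G)$ is an equivalence for every $G$ satisfying (A2). Thus $\alpha$ is an
equivalence, by Yoneda's lemma in the full subcategory of such functors.

Since $E_F$ is sifted, Lemma \ref{Tcolim} identifies $T\beta$ with the canonical map
\[
\colim_{E_F}T\mmc(\cL A)\to T\mmc\big(\colim_{E_F}\cL A\big),
\]
which is an equivalence by Lemma \ref{tangent}. So $\beta\alpha$ is a morphism of deformation
functors inducing an equivalence on tangent spectra. By Lemma \ref{detect}, it is an
equivalence.

Finally, take $F=\mmc(L)$. The triangle identity shows that $\mmc$ sends the counit
$\Phi\mmc(L)\to L$ to an equivalence, so the counit is a quasi-isomorphism by
Lemma \ref{tangent}.
\end{proof}

\begin{remark}
As in \cite{Pri1}, our test algebras are strictly Artinian. The test algebras of \cite{DAGX}
are only required to have Artinian homology; for the comparison of the two settings, see
\cite{Pri2}, Remark 1.3.
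\end{remark}

\section{Comparison with other formulations}\label{other}

\subsection{Normalisation}

The shuffle product makes normalisation into a functor $N\colon s\C\to dg\C$, preserving
strict finite limits, surjections and quasi-isomorphisms. The following is an Artinian form
of Quillen's comparison \cite{Qui} of simplicial and dg algebras. We prove it with a truncated
version of the two-sided bar construction of \cite{May}.

\begin{proposition}\label{normalise}
The functor $F\mapsto F\circ N$ is an equivalence $\Def(dg\C)\to\Def(s\C)$.
\end{proposition}
\begin{proof}
Fix $n$, and let $\C^{(n)}\subset\C$ be the full subcategory on which $\m^{n+1}=0$. We first
construct an inverse to $N\colon s\C^{(n)}\to dg\C^{(n)}$ up to natural quasi-isomorphism.

Consider chain complexes and simplicial vector spaces equipped with filtrations
$W=W^1\supset\dots\supset W^{n+1}=0$, and non-unital commutative algebras with multiplicative
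filtrations of this form. In either setting the free filtered algebra $SW$ is the quotient of
$\Sym^{>0}W$ by the $(n+1)$th step of its filtration. If $\Gamma$ is the Dold--Kan inverse of
$N$, then for filtered simplicial algebras $M$ we have
\[
\Hom(S\Gamma W,M)\cong\Hom(SW,NM).
\]
Hence $N^*(SW):=S\Gamma W$ is functorial for all filtered algebra maps between free algebras,
and there is a natural algebra map $SW\to NN^*SW$. On associated gradeds this is a summand of
a sum of shuffle maps of symmetric powers, so it is a quasi-isomorphism by the
Eilenberg--Zilber theorem.

For $A\in dg\C^{(n)}$, filter $\m(A)$ by its powers, and let $Q_p=S^{p+1}\m(A)$ be its
simplicial resolution by the monad $S$. Set
\[
RA:=k\oplus\Tot NQ_\bullet,\qquad KA:=k\oplus\diag N^*Q_\bullet .
\]
These lie in $dg\C^{(n)}$ and $s\C^{(n)}$. Indeed, a simplicial vector space $V$ has
$\dim V_p=\sum_j\binom pj\dim N_jV$, so $NV$ is finite-dimensional exactly when $\dim V_p$ is
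bounded by a polynomial in $p$. Now $Q_p$ is spanned by nested products of at most $n$ basis
elements of $\m(A)$, a nesting being a weakly increasing chain of $p$ partitions of the factors.
Thus $\dim Q_p$ is polynomially bounded, and the chain degrees of $Q_p$ are bounded independently
of $p$. It follows that $\dim(N^*Q_p)_p$ is polynomially bounded as well.

There are natural quasi-isomorphisms of algebras
\[
A\leftarrow RA\to NKA.
\]
The first is the augmentation, which has an extra degeneracy on underlying complexes. The second
is given by the maps $Q_p\to NN^*Q_p$, followed by the Eilenberg--Zilber map to the diagonal; the
latter is multiplicative because shuffles are associative and symmetric. In particular $K$
preserves quasi-isomorphisms, and by construction it preserves surjections.

For $A\in s\C^{(n)}$, the augmentation of the resolution of $N\m(A)$ is compatible with the
filtration $N(\m(A)^j)$. By adjunction it gives a natural map $KNA\to A$. The composite
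$RNA\to NKNA\to NA$ is the augmentation, so $KNA\to A$ is a quasi-isomorphism.

Composition with $N$ and with $K$ therefore give inverse equivalences between the
$\infty$-categories of functors on $dg\C^{(n)}$ and on $s\C^{(n)}$ which invert
quasi-isomorphisms. Taking the limit over $n$ and using Lemma \ref{small}, we find that
$F\mapsto FN$ is an equivalence on functors satisfying (A2).

If $F$ satisfies (A0) and (A1), then so does $FN$, by Lemma \ref{small}. Conversely, let $F$
satisfy (A2), with $FN$ a deformation functor. Then $F$ satisfies (A0). Any diagram
$A\to B\leftarrow C$ lies in some $dg\C^{(n)}$, where $F\simeq FNK$. If $A\to B$ is surjective,
then so is $KA\to KB$, and $K(A\by_BC)\to KA\by_{KB}KC$ is a quasi-isomorphism, since both sides
compute the same homotopy fibre product of complexes. Lemma \ref{small} applied to $FN$ now
gives (A1) for $F$.
\end{proof}

\subsection{Left-exact functors}

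\begin{definition}
A functor from $\C$ to sets or simplicial sets is \emph{left exact} if it preserves strict finite
limits. Following \cite{Pri1}, a left-exact functor to simplicial sets is \emph{quasi-smooth} if
it sends surjections to Kan fibrations and acyclic surjections to trivial fibrations. Write
$\HHom(X,Y)$ for the simplicial set of strict natural transformations. Let $\Ho(sc\Sp)$ (for
$\C=s\C$) and $\Ho(sDG\Sp)$ (for $\C=dg\C$) be the categories of quasi-smooth functors, with
morphisms $\pi_0\HHom(X,Y)$.
\end{definition}

These are the categories so named in \cite{Pri1}. There they appear as homotopy categories of
simplicial model structures in which every object is cofibrant and the fibrant objects are the
quasi-smooth ones. We make no use of those model structures.

\begin{proposition}\label{strict}
The natural functors $\Ho(sDG\Sp)\to\Ho(\Def(dg\C))$ and $\Ho(sc\Sp)\to\Ho(\Def(s\C))$ are
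equivalences.
\end{proposition}
\begin{proof}
Quasi-smooth functors satisfy (A0)--(A2). By Lemma \ref{nerve}, $\mmc(L)$ and $\mmc(L)\circ N$
are quasi-smooth, so essential surjectivity follows from Theorem \ref{main} and Proposition
\ref{normalise}. It remains to show that $\HHom(X,Y)\to\Map(X,Y)$ is an equivalence for $X$ left
exact and $Y$ quasi-smooth.

Set-valued left-exact functors are the filtered colimits of representables. Dualising, they form
a category equivalent to that of non-counital dg (resp.\ cosimplicial) coalgebras $M$ which are
unions of subcoalgebras $\m(C)^\vee$ with $C\in\C$. Here $M$ corresponds to
$Z_M:=\Hom(\m(-)^\vee,M)$, and strict colimits of such coalgebras are formed on underlying vector
spaces. Then $Y\langle M\rangle:=\HHom(Z_M,Y)$ is the strict limit of the spaces $Y(C)$ over all
$\m(C)^\vee\subset M$, while $\Map(Z_M,Y)$ is their homotopy limit.

Suppose that $M'=M+\m(A)^\vee$, and write $M\cap\m(A)^\vee=\m(B)^\vee$. Then $M'$ is the directed
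union of the $\m(C\by_BA)^\vee$ for $\m(B)^\vee\subset\m(C)^\vee\subset M$. Since $Y(A)\to Y(B)$
is a fibration, we obtain
\[
Y\langle M'\rangle=Y\langle M\rangle\by_{Y(B)}Y(A),\qquad
\Map(Z_{M'},Y)\simeq\Map(Z_M,Y)\by^h_{Y(B)}Y(A).
\]
Every inclusion of coalgebras is a transfinite composite of such steps, and the strict limit of a
continuous tower of fibrations is its homotopy limit. By transfinite induction, $Y\langle-\rangle$
sends inclusions to fibrations and, starting from $M=0$, we have
$Y\langle M\rangle\simeq\Map(Z_M,Y)$ for all $M$.

Now write $X_p=Z_{M_p}$. The latching maps of $M_\bullet$ are injective, as for any simplicial
vector space. The functor $Y\langle-\rangle$ takes strict colimits to strict limits, since each
level of $Y$ is itself represented by a coalgebra. The cosimplicial space
$Y\langle M_\bullet\rangle$ is therefore Reedy fibrant, so its totalisation is its homotopy limit
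(\cite{BK} XI.4.4). Thus
\[
\HHom(X,Y)=\Tot Y\langle M_\bullet\rangle\simeq\lim_{[p]\in\Delta}\Map(X_p,Y)\simeq\Map(X,Y).
\qedhere
\]
\end{proof}

\subsection{SHLAs}

\begin{definition}
An \emph{SHLA} is a coalgebra $C$ which, forgetting differentials, is isomorphic to $\Sym W$ for
some graded vector space $W$. We identify $W$ with the complex $\tan C$ of primitive elements.
A morphism is a \emph{tangent quasi-isomorphism} if it induces a quasi-isomorphism on $\tan$.
A morphism $f$ of arbitrary coalgebras is a \emph{weak equivalence}, in the sense of \cite{Hin2},
if $\cL f$ is a quasi-isomorphism.
\end{definition}

The last comparison is classical (cf.\ \cite{Qui}, \cite{Hin2}), and also follows from (H5).

\begin{proposition}\label{shla}
The functors $\CE$ and $\cL$ identify $\Ho(\DGLA)$ with the localisation of SHLAs at tangent
quasi-isomorphisms, and with the localisation of coalgebras at weak equivalences.
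\end{proposition}
\begin{proof}
We claim that for an SHLA $C=\Sym W$, the inclusion of complexes $W[-1]\to\cL C$ is a
quasi-isomorphism. Give $W$ weight $1$. The differential does not increase weight, so on passing to
the associated graded we may assume that $C=\CE(V)$, for the abelian DGLA $V=W[-1]$. The inclusion
is then a section of the counit $\varepsilon\colon\cL C\to V$, and everything is graded by weight.

Filter the unit $C\to\CE(\cL C)$ by the number of letters from $\bar C$, elements of $\bar C$
counting as one letter. This filtration is finite in each weight, and by \eqref{unit} the associated
graded map is that of (H5) for the complex $\bar C[-1]$. So the unit is a quasi-isomorphism, and
hence so is its retraction $\CE(\varepsilon)$. For a DGLA $\g$ graded by positive weights, the weight
$w$ part of $\CE(\g)$ has the subcomplex $\g_w[1]$, and the quotient is finitely filtered by symmetric
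products of parts of lower weight. Induction on $w$ now shows that $\varepsilon$ is a
quasi-isomorphism, proving the claim.

By the claim, a morphism of SHLAs is a tangent quasi-isomorphism exactly when it is a weak
equivalence. Thus $\CE$ and $\cL$ both preserve the classes being inverted. Taking $C=\CE(L)$, the
claim shows that the counit $\cL\CE(L)\to L$ is a quasi-isomorphism for every DGLA $L$. By the triangle
identity, the unit is then a weak equivalence for every coalgebra. Both statements follow.
\end{proof}

\begin{corollary}\label{all}
For any field $k$ of characteristic $0$, there are canonical equivalences
\[
\Ho(\DGLA)\xrightarrow{\ \mmc\ }\Ho(sDG\Sp)\xrightarrow{\ -\circ N\ }\Ho(sc\Sp).
\]
These categories are also equivalent to the homotopy categories of functors on $dg\C$ and on $s\C$
satisfying \textup{(A0)--(A2)}, to SHLAs localised at tangent quasi-isomorphisms, and to Hinich's
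homotopy category of coalgebras.
\end{corollary}
\begin{proof}
Combine Theorem \ref{main} with Propositions \ref{normalise}, \ref{strict} and \ref{shla}.
\end{proof}

\addcontentsline{toc}{section}{Bibliography}
\begin{thebibliography}{GLST}

\bibitem[BK]{BK} A.~K. Bousfield and D.~M. Kan.
\emph{Homotopy limits, completions and localizations}.
Lecture Notes in Math.\ 304, Springer, 1972.

\bibitem[CCN]{CCN} D.~Calaque, R.~Campos and J.~Nuiten.
Moduli problems for operadic algebras. arXiv:1912.13495.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum.
\emph{A study in derived algebraic geometry, Vol.~II: Deformations, Lie theory and formal geometry}.
Amer.\ Math.\ Soc., 2017.

\bibitem[GLST]{GLST} A.~Guan, A.~Lazarev, Y.~Sheng and R.~Tang.
Review of deformation theory II: a homotopical approach. arXiv:1912.04028.

\bibitem[Hen]{Hen} B.~Hennion. The tangent complex of K-theory. arXiv:1904.08268.

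\bibitem[Hin1]{Hin1} V.~Hinich. Homological algebra of homotopy algebras.
\emph{Comm.\ Algebra} 25 (1997), 3291--3323.

\bibitem[Hin2]{Hin2} V.~Hinich. DG coalgebras as formal stacks.
\emph{J.\ Pure Appl.\ Algebra} 162 (2001), 209--250.

\bibitem[Hov]{Hov} M.~Hovey. \emph{Model categories}. Amer.\ Math.\ Soc., 1999.

\bibitem[LG]{LG} B.~Le~Grignou. Presentations of algebras in chain complexes. arXiv:2011.14357.

\bibitem[LR]{LR} B.~Le~Grignou and V.~Roca~i~Lucio.
A new approach to formal moduli problems. arXiv:2306.07227.

\bibitem[Lur1]{HTT} J.~Lurie. \emph{Higher topos theory}.
Ann.\ of Math.\ Studies 170, Princeton Univ.\ Press, 2009.

\bibitem[Lur2]{DAGX} J.~Lurie. Derived algebraic geometry X: formal moduli problems. Preprint, 2011.

\bibitem[Lur3]{HA} J.~Lurie. \emph{Higher algebra}. 2017.

\bibitem[Man]{Man} M.~Manetti. Extended deformation functors.
\emph{Int.\ Math.\ Res.\ Not.} 2002, no.~14, 719--756.

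\bibitem[May]{May} J.~P. May. \emph{The geometry of iterated loop spaces}.
Lecture Notes in Math.\ 271, Springer, 1972.

\bibitem[Pri1]{Pri1} J.~P. Pridham. Unifying derived deformation theories.
\emph{Adv.\ Math.} 224 (2010), 772--826. arXiv:0705.0344.

\bibitem[Pri2]{Pri2} J.~P. Pridham.
Derived deformation functors, Koszul duality, and Maurer--Cartan spaces. arXiv:2503.05307.

\bibitem[Qui]{Qui} D.~Quillen. Rational homotopy theory.
\emph{Ann.\ of Math.} 90 (1969), 205--295.

\bibitem[Wei]{Wei} C.~A. Weibel. \emph{An introduction to homological algebra}.
Cambridge Univ.\ Press, 1994.

\end{thebibliography}
\end{document}
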